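\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fo}{\textsc{fo}}
\newcommand{\mso}{\textsc{mso}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\atp}{\operatorname{atp}}
\newcommand{\flipreach}{\mathsf{flipreach}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Bb}{\mathcal B}

\title{A short proof that low rank MSO equals flip-reachability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

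\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski, and Stamoulis proved that on undirected graphs, monadic second-order logic with quantification restricted to sets of bounded cutrank is exactly as expressive as flip-reachability logic. We give a short and self-contained proof in two steps.
\begin{itemize}[nosep]
\item Every set of bounded cutrank is a union of blocks of a definable partition in which adjacency between blocks depends only on boundedly many vertex labels. The partition comes from one greedy choice.
\item Every extension of first-order logic that defines such partitions expresses all of low rank \mso.
\end{itemize}
The argument also recovers their results for weakly sparse classes and for classes of bounded VC dimension. It further shows that low rank \mso{} properties of directed graphs are decidable in polynomial time.
\end{abstract}

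\section{Introduction}\label{sec:intro}

First-order logic \fo{} cannot express that a graph is connected, while monadic second-order logic \mso{} already expresses NP-hard problems. Separator logic, due to Boja\'nczyk~\cite{Boj} and to Schirrmacher, Siebertz, and Vigny~\cite{SSV}, sits between the two. It adds to \fo{} the ability to test connectivity after deleting boundedly many vertices. For dense graphs, the role of small separators is taken over by cuts of small \emph{cutrank}, a measure introduced by Oum and Seymour~\cite{OS06}.

\paragraph*{Low rank MSO.}
Boja\'nczyk, Pilipczuk, Przybyszewski, Soko\l{}owski, and Stamoulis~\cite{BPPSS} defined \emph{low rank \mso} by letting each set quantifier range only over sets of cutrank at most a specified constant. They compared it with \emph{flip-reachability logic}, which adds to \fo{} predicates for reachability in certain digraphs, called flips, obtained from the graph using boundedly many vertex parameters. Their main result is the following.

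\begin{theorem}[\cite{BPPSS}]\label{thm:main}
Every formula of low rank \mso{} is equivalent, on all vertex-colored undirected graphs, to a formula of flip-reachability logic, and conversely.
\end{theorem}

In particular, every property definable in low rank \mso{} is decidable in polynomial time, although a graph may have exponentially many sets of low cutrank.

The proof in~\cite{BPPSS} has three stages.\footnote{Our descriptions of~\cite{BPPSS} follow its arXiv version.} First, a specially designed flip is shown to have exactly the low rank sets as its closed sets. Second, these sets are grouped according to maximal antichains of strong components, and each antichain is shown to be determined by boundedly many vertices. This gives the Low Rank Structure Theorem. Third, an Ehrenfeucht--Fra\"iss\'e argument for flip-reachability logic replaces a quantified set by a definable one. Oum and Soko\l{}owski~\cite{OS26} extended the polynomial-size encoding given by the structure theorem to all connectivity functions. They use Geelen's blocking digraphs~\cite{Geelen} and compress antichains by excluding large skew matchings. They do not treat the logical part.

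\paragraph*{Our results.}
We give a simpler proof of Theorem~\ref{thm:main} that relies on no earlier result. It shortens each of the three stages.
\begin{itemize}
\item We do not characterize the family of low rank sets, since the translated formula can check the rank of a candidate. Any flip in which the given set $X$ is closed will do, and one is read off from a row basis and a column basis.
\item We use no antichains or matchings. In each class of the flip we pick a vertex of $X$ that reaches as many vertices as possible. On the part of $X$ not reached from these vertices, the flip is undirected (Lemma~\ref{lem:greedy}). This observation replaces the second stage.
\item We play no games for flip-reachability logic, so we never have to follow paths in other flips across a partition, or to relativize reachability to a block. We use types of low rank \mso{} itself, and prove by induction on their depth that they are definable.
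\end{itemize}

The logical step works for every extension of \fo. As a by-product we obtain the other two equivalences of~\cite{BPPSS} (Theorem~\ref{thm:sparse}). The proof also adapts to directed graphs, where it answers the question from~\cite{BPPSS} about decidability in polynomial time (Theorem~\ref{thm:directed}).

Several ideas are borrowed. From~\cite{BPPSS} we take the view of low rank sets as closed sets of flips, the distinction between symmetric and asymmetric pairs of classes, and the plan of keeping boundedly many exceptional blocks of each type. Lemma~\ref{lem:composition} is a routine instance of the composition method of Feferman and Vaught~\cite{FV} and Shelah~\cite{Shelah}; see~\cite{EGT} for a related statement about \mso. The greedy choice resembles Landau's argument for finding a king in a tournament~\cite{Landau}.

\paragraph*{Organization.}
Section~\ref{sec:defs} defines the logics. Sections~\ref{sec:framework} and~\ref{sec:freach} contain the logical and the combinatorial half of the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:other} and~\ref{sec:conclusions} give the by-products, and are not needed for that proof.

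\section{Definitions and basic properties}\label{sec:defs}

Graphs are finite, simple and, until Section~\ref{sec:conclusions}, undirected. Their vertices may carry colors from a fixed finite set of unary predicates, on which all constants may depend. We write $V$ for the vertex set and $E$ for the adjacency relation of the graph at hand. The \emph{atomic type} $\atp(\bar v)$ of a tuple of vertices records the equalities, adjacencies and colors among its entries.

\paragraph*{Low rank MSO.}
The \emph{rank} (or cutrank) $\rk(X)$ of $X\subseteq V$ is the rank over $\mathbb F_2$ of the adjacency matrix with rows $X$ and columns $V\setminus X$. Low rank \mso{} extends \fo{} by atoms $x\in X$ and, for every $r\in\mathbb N$, by quantifiers $\exists X\colon r$ and $\forall X\colon r$ ranging over sets of rank at most $r$. Free set variables may denote arbitrary sets.

By an \emph{extension of \fo} we mean \fo{} with additional predicates on tuples of vertices. Its formulas may have free set variables, which occur only in atoms $x\in X$. Hence a definable set $\{x:\xi(x)\}$ can be substituted for a set variable without leaving the logic.

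\paragraph*{Flip-reachability logic.}
Let $\bar a$ be a $k$-tuple of vertices, and let $A$ be a set of ordered pairs of atomic types of $(k+1)$-tuples. We call $c(v)=\atp(v,\bar a)$ the \emph{class} of $v$. The \emph{flip} $G\oplus_{\bar a}A$ is the digraph on $V$ in which, for distinct $u$ and $v$,
\begin{equation}\label{eq:flip}
u\to v\quad\Longleftrightarrow\quad E(u,v)\ \text{ xor }\ (c(u),c(v))\in A.
\end{equation}
The predicate $\flipreach_{k,A}(s,t,\bar a)$ says that this digraph has a directed path, possibly of length zero, from $s$ to $t$. Flip-reachability logic is the extension of \fo{} by all these predicates. A vertex set is \emph{closed} in a digraph if no arc leaves it.

\paragraph*{The easy direction.}
We recall from~\cite{BPPSS} why $\flipreach_{k,A}$ is expressible in low rank \mso. It fails exactly when some closed set $X$ contains $s$ but not $t$, and being closed is a first-order condition. By~\eqref{eq:flip}, the row of $u\in X$ in the matrix defining $\rk(X)$ depends only on $c(u)$. So the rank of $X$ is at most the number of classes, and a low rank quantifier suffices. This proves the converse part of Theorem~\ref{thm:main}.

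\section{A framework for eliminating low rank quantifiers}\label{sec:framework}

A \emph{$k$-labeling} of a graph is a tuple $\bar K=(K_1,\dots,K_k)$ of disjoint, possibly empty sets covering $V$. The vertices of $K_i$ have \emph{label} $i$. A partition of $V$ into \emph{blocks} is \emph{homogeneous} for $\bar K$ if the adjacency of two vertices in different blocks depends only on their labels.

\begin{definition}\label{def:partition}
An extension $\Ll$ of \fo{} has the \emph{partition property} on a graph class $\Cc$ if for every $r$ there are a number $k$ and a finite set $\Phi$ of $\Ll$-formulas with the following property. For every $G\in\Cc$ and every $X\subseteq V$ of rank at most $r$, there are a $k$-labeling $\bar K$ and a partition $\Pp$ homogeneous for $\bar K$ such that
\begin{itemize}[nosep]
\item $X$ is a union of blocks of $\Pp$; and
\item each set $K_i$, and the relation of lying in the same block, is defined by a formula from $\Phi$ with vertices as parameters.
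\end{itemize}
\end{definition}

\begin{theorem}\label{thm:framework}
If $\Ll$ has the partition property on $\Cc$, then every formula of low rank \mso{} is equivalent on $\Cc$ to a formula of $\Ll$.
\end{theorem}

For the rest of this section, fix $r\ge1$ that is at least as large as every rank bound in the formula to be translated. Put $q=2r+2$.

\subsection{Types}

Let $Z\subseteq V$ and let $\bar Y$ be a tuple of subsets of $V$, all of arbitrary rank. Write $\atp_{\bar Y}$ for atomic types in which the entries of $\bar Y$ count as extra colors. Define
\begin{align*}
\tp_0(Z,\bar Y)&=\{\atp_{\bar Y}(\bar v):\bar v\in Z^q\},\\
\tp_{d+1}(Z,\bar Y)&=\{\tp_d(Z,\bar YX):X\subseteq V,\ \rk(X)\le r\}.
\end{align*}
Note that $X$ always ranges over the low rank sets of the whole graph. We abbreviate $\tp_d(V,\bar Y)$ to $\tp_d(\bar Y)$. For tuples $\bar Y$ of length $m$, the number $t(d,m)$ of possible values of $\tp_d$, over all graphs, is finite by induction on $d$. Below, ``determines'' always means by a function that does not depend on the graph.

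\begin{lemma}\label{lem:types}
The following hold for every $d$.
\begin{enumerate}[(a),nosep]
\item Changing the entries of $\bar Y$ outside $Z$ does not change $\tp_d(Z,\bar Y)$.
\item If $Z$ and the entries of $\bar Y'$ are prescribed Boolean combinations of the entries of $\bar Y$, then $\tp_d(\bar Y)$ determines $\tp_d(Z,\bar Y')$.
\item The type $\tp_d(\bar Y)$ determines $\tp_0(\bar Y)$. It therefore determines which entries of $\bar Y$ are singletons and, for each $s\le r$, which have rank at most $s$.
\item The type $\tp_d(\bar Y\{z_1\}\cdots\{z_n\})$ determines the truth of every low rank \mso{} formula $\varphi(\bar Y,\bar z)$ with quantifier depth at most $d$ and rank bounds at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) are clear for $d=0$. For $d+1$, apply the statement for $d$ with each $X$ appended to the tuples involved.

For (c), the set $\tp_{d+1}(\bar Y)$ is nonempty as $\rk(\emptyset)=0$, and by (b) each of its elements determines $\tp_d(\bar Y)$. Descending, we reach $\tp_0(\bar Y)$. This type shows which sets have exactly one element. It also shows whether a set has rank greater than $s$, since that is witnessed by a nonsingular submatrix on $2s+2\le q$ vertices.

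For (d), use induction on $\varphi$. Atoms are read off from $\tp_0$, and Boolean connectives are immediate. The formula $\exists X\colon s\ \psi$ holds if and only if some element of the type says that its last set has rank at most $s$ and satisfies $\psi$. By (c) and induction, each element determines both facts. A vertex quantifier is treated in the same way, as singletons have rank at most $1\le r$.
\end{proof}

Two numbers \emph{agree up to $p$} if they are equal or both at least $p$. This relation is preserved by sums. Two functions on finite sets \emph{agree up to $p$} if, for every value, the numbers of times they take it agree up to $p$.

\begin{lemma}\label{lem:composition}
For all $d,m$ there is $p(d,m)\ge1$ with the following property. Let $\Pp$ be homogeneous for $\bar K$, and let $\bar Y,\bar Y'$ be $m$-tuples of sets that both begin with $\bar K$. If the functions $C\mapsto\tp_d(C,\bar Y)$ and $C\mapsto\tp_d(C,\bar Y')$ on $\Pp$ agree up to $p(d,m)$, then $\tp_d(\bar Y)=\tp_d(\bar Y')$.
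\end{lemma}

\begin{proof}
We use induction on $d$. By symmetry it suffices to prove $\tp_d(\bar Y)\subseteq\tp_d(\bar Y')$.

Put $p(0,m)=q$. A tuple $\bar v\in V^q$ meets at most $q$ blocks. So we can assign injectively, to each block $C$ that it meets, a block $C'$ with $\tp_0(C',\bar Y')=\tp_0(C,\bar Y)$. Replace the subtuple of $\bar v$ in $C$ by a tuple in $C'$ whose atomic type over $\bar Y'$ is that of the subtuple over $\bar Y$. (Pad the subtuple to length $q$ by repetitions to see that one exists.) Entries from different blocks stay in different blocks and keep their labels. By homogeneity, the resulting tuple $\bar v'$ satisfies $\atp_{\bar Y'}(\bar v')=\atp_{\bar Y}(\bar v)$.

For the step, write $p=p(d,m+1)$ and $t=t(d,m+1)$, and put $p(d+1,m)=pt$. Let $\rk(X)\le r$, and set $g(C)=\tp_d(C,\bar YX)$ for $C\in\Pp$. We first choose values $g'(C)\in\tp_{d+1}(C,\bar Y')$ so that $g$ and $g'$ agree up to $p$.

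It is enough to do this separately for each value $\tau$ of $\tp_{d+1}$. Let $\Bb$ and $\Bb'$ be the sets of blocks of type $\tau$ over $\bar Y$ and over $\bar Y'$, respectively. All values of $g$ on $\Bb$ belong to $\tau$. If $|\Bb|=|\Bb'|$, copy $g$ along a bijection. Otherwise $|\Bb|,|\Bb'|\ge pt$, so some value $\sigma$ occurs at least $p$ times on $\Bb$. Give each value that occurs $n$ times on $\Bb$ to $\min(n,p)$ blocks of $\Bb'$, and give $\sigma$ to the remaining blocks of $\Bb'$.

Now, for each block $C$, choose a set $X_C$ with $\tp_d(C,\bar Y'X_C)=g'(C)$, and let $X'=\bigcup_{C\in\Pp}(X_C\cap C)$. By Lemma~\ref{lem:types}(a), we have $\tp_d(C,\bar Y'X')=g'(C)$ for all $C$. Induction gives $\tp_d(\bar Y'X')=\tp_d(\bar YX)$, and then $\rk(X')\le r$ by Lemma~\ref{lem:types}(c). Thus $\tp_d(\bar YX)\in\tp_{d+1}(\bar Y')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:framework}}

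We prove the following statement by induction on $d$.
\begin{quote}
$(*)_d$\quad For every $m$ and every possible value $\tau$ of $\tp_d$ on $m$-tuples, some $\Ll$-formula $\theta_\tau(\bar Y)$ expresses on $\Cc$ that $\tp_d(\bar Y)=\tau$.
\end{quote}
This suffices: by Lemma~\ref{lem:types}(d), the given formula is then equivalent to a finite disjunction of formulas $\theta_\tau$, with singletons substituted for some set variables. For $d=0$, the formula $\theta_\tau$ can be written in \fo. Assume $(*)_d$, and fix $m$.

\begin{claim}\label{cl:definable}
There is a finite set $\Xi$ of $\Ll$-formulas $\xi(x,\bar z,\bar Y)$ with the following property. For every $G\in\Cc$, every $m$-tuple of sets $\bar Y$, and every $X$ of rank at most $r$, some formula of $\Xi$ defines, for some vertices $\bar z$, a set $X'$ with $\tp_d(\bar YX')=\tp_d(\bar YX)$.
\end{claim}

\begin{proof}
Take $\bar K$ and $\Pp$ for $X$ as in Definition~\ref{def:partition}. Put $\bar T=\bar K\bar Y$ and $p=p(d,k+m+1)$. Call $\tp_d(\bar TC)$ the \emph{kind} of a block $C$. For each kind, and on each of the two sides of the cut $(X,V\setminus X)$, mark $p$ blocks of that kind, or all of them if there are fewer. Whenever a kind has unmarked blocks on both sides, move all its unmarked blocks into $X$. Let $X'$ be the resulting set.

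A kind affected by a move keeps $p$ marked blocks on each side. So for each kind and side, the numbers of blocks before and after the moves agree up to $p$. By Lemma~\ref{lem:types}(a), the type $\tp_d(C,\bar TX)$ equals $\tp_d(C,\bar TV)$ if $C\subseteq X$, and $\tp_d(C,\bar T\emptyset)$ otherwise; likewise for $X'$. By Lemma~\ref{lem:types}(b), the kind of $C$ determines both of these types. Hence Lemma~\ref{lem:composition} gives $\tp_d(\bar TX')=\tp_d(\bar TX)$. Forgetting $\bar K$, by Lemma~\ref{lem:types}(b), we get $\tp_d(\bar YX')=\tp_d(\bar YX)$.

It remains to define $X'$. It consists of some marked blocks, together with all unmarked blocks of certain kinds. As parameters, take those defining $\bar K$ and $\Pp$, and one vertex from each of the at most $2p\cdot t(d,k+m+1)$ marked blocks. To say that the block of $x$ has kind $\kappa$, take the formula $\theta_\kappa$ from $(*)_d$ and substitute the definitions of $\bar K$ and of the block of $x$. This defines $X'$, and only finitely many formulas arise in this way.
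\end{proof}

The condition $\tp_{d+1}(\bar Y)=\tau$ is a Boolean combination of conditions $\sigma\in\tp_{d+1}(\bar Y)$, where $\sigma$ ranges over the $d$-types of $(m+1)$-tuples whose last set has rank at most $r$. Each such condition is equivalent on $\Cc$ to
\[
\bigvee_{\xi\in\Xi}\ \exists\bar z\ \ \theta_\sigma\bigl(\bar Y,\{x:\xi(x,\bar z,\bar Y)\}\bigr).
\]
Indeed, the condition implies the formula by Claim~\ref{cl:definable}. Conversely, every set $X'$ with $\tp_d(\bar YX')=\sigma$ has rank at most $r$ by Lemma~\ref{lem:types}(c), so it witnesses the condition. This proves $(*)_{d+1}$ and the theorem.\qed

\section{Relation to flip-reachability logic}\label{sec:freach}

We now verify the partition property for flip-reachability logic. Fix a graph $G$ and a set $X$ of rank at most $r$.

\begin{lemma}\label{lem:flip}
The set $X$ is closed in some flip $H=G\oplus_{\bar a}A$ with $|\bar a|\le2r$.
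\end{lemma}

\begin{proof}
Let $\bar a$ list the vertices indexing a row basis and a column basis of the matrix defining $\rk(X)$. Two vertices of $X$ of the same class have rows that agree on the column basis, so their rows are equal. The same holds for columns. Thus for $u\in X$ and $v\notin X$, the value $E(u,v)$ depends only on $(c(u),c(v))$. Let $A$ be the set of pairs $(c(u),c(v))$ over all edges $uv$ with $u\in X$ and $v\notin X$. By~\eqref{eq:flip}, no arc leaves $X$.
\end{proof}

Fix this flip. From now on, arcs and reachability refer to $H$. Call a pair of classes $i,j$ \emph{skew} if exactly one of $(i,j)$ and $(j,i)$ belongs to $A$. Since $E$ is symmetric, \eqref{eq:flip} gives the following for distinct vertices $u,v$.
\begin{enumerate}[(S1),nosep]
\item If their classes form a skew pair, then $u\to v$ or $v\to u$.
\item Otherwise, $u\to v$ if and only if $v\to u$.
\end{enumerate}
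For each class $i$ that meets $X$, choose among its vertices in $X$ a vertex $b_i$ that reaches as many vertices as possible. Let $P$ be the set of vertices reachable from at least one $b_i$, and let $U$ be the set of classes that meet $X\setminus P$.

\begin{lemma}\label{lem:greedy}
The set $U$ contains no skew pair.
\end{lemma}

\begin{proof}
Suppose that $i,j\in U$ form a skew pair. By (S1) and symmetry, we may assume that $b_i$ reaches $b_j$. Take $v\in X\setminus P$ of class $j$. As $v\notin P$, there is no arc $b_i\to v$, so $v\to b_i$ by (S1). Therefore $v$ reaches every vertex that $b_j$ reaches. It also reaches itself, whereas $b_j$ does not reach $v$. This contradicts the choice of $b_j$.
\end{proof}

\begin{lemma}\label{lem:partition}
Flip-reachability logic has the partition property on the class of all graphs.
\end{lemma}

\begin{proof}
Call a vertex \emph{bad} if it lies outside $P$ and its class is not in $U$. By the definition of $U$, no vertex of $X$ is bad. Let $N$ be the set of vertices that reach a bad vertex. Since $X$ is closed,
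\[
P\subseteq X\subseteq V\setminus N.
\]
Put $W=V\setminus(P\cup N)$. The blocks of our partition are $P$ and $N$, when nonempty, and the classes of mutual reachability on $W$. Being closed, $X$ is a union of blocks.

We check homogeneity. No arc leaves $P$, and no arc enters $N$. A vertex of $W$ is neither bad nor in $P$, so its class is in $U$. By Lemma~\ref{lem:greedy} and (S2), the arcs within $W$ come in opposite pairs, so none of them joins two different blocks. Let $h$ take the value $2$ on $P$, $1$ on $W$, and $0$ on $N$. We have shown that if $u,v$ lie in different blocks and $h(u)\ge h(v)$, then there is no arc $u\to v$. By~\eqref{eq:flip}, this means that
\[
E(u,v)\iff(c(u),c(v))\in A.
\]
So the partition is homogeneous for the labeling $v\mapsto(c(v),h(v))$, whose number of labels is bounded in terms of $r$.

Finally, the classes, the sets $P$ and $N$, and mutual reachability are all described above in first-order terms, using reachability in $H$ and the parameters $\bar a$ and $b_i$. The defining formulas depend only on the numbers of parameters, on $A$, and on $U$. For fixed $r$ there are finitely many possibilities.
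\end{proof}

Lemma~\ref{lem:partition} and Theorem~\ref{thm:framework} complete the proof of Theorem~\ref{thm:main}.

\section{Relation to separator logic and flip-connectivity logic}\label{sec:other}

\emph{Separator logic} extends \fo{} by predicates $\conn_k(s,t,\bar a)$, which say that some path from $s$ to $t$ avoids $\bar a$. \emph{Flip-connectivity logic} extends \fo{} by the predicates $\flipreach_{k,A}$ with $A$ symmetric. A graph class is \emph{weakly sparse} if it excludes some $K_{t,t}$ as a subgraph. The \emph{VC dimension} of a graph is the largest size of a vertex set $S$ such that every subset of $S$ is the intersection of $S$ with the neighborhood of some vertex.

Only in this section do we use an outside result, the following duality theorem.

\begin{theorem}[see~\cite{BDG}]\label{thm:duality}
For every $\delta$ there is $\ell$ with the following property. Let $I,J$ be disjoint nonempty vertex sets in a graph of VC dimension at most $\delta$. Then there is $I_0\subseteq I$ of size at most $\ell$ in which every vertex of $J$ has a non-neighbor, or there is $J_0\subseteq J$ of size at most $\ell$ in which every vertex of $I$ has a neighbor.
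\end{theorem}

\begin{theorem}[\cite{BPPSS}]\label{thm:sparse}
Low rank \mso{} can be translated into separator logic on every weakly sparse class, and into flip-connectivity logic on every class of bounded VC dimension.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:framework}, it suffices to verify the partition property. Let $\rk(X)\le r$.

Suppose that $G$ excludes $K_{t,t}$. We follow~\cite{BPPSS}. Group the vertices on each side of the cut by their neighborhoods on the other side, which gives at most $2^{r+1}$ groups. Let $S$ be the union of the groups of size less than $t$. No edge of $G-S$ crosses the cut, since the groups of its two ends would contain a $K_{t,t}$. As blocks, take the singletons of $S$ and the components of $G-S$, and label vertices by their atomic types over $S$. This partition is homogeneous, and it is defined by $x=y\vee\conn_{|S|}(x,y,S)$.

Suppose now that $G$ has bounded VC dimension, and take $\bar a$ and $A$ from Lemma~\ref{lem:flip}. Consider classes $i,j$ that both meet $X$, with $(i,j)\in A$ and $(j,i)\notin A$. Let $I$ and $J$ be their intersections with $X$. Outside $X$, the vertices of class $j$ are adjacent to all of $I$, and those of class $i$ have no neighbor in $J$. So by Theorem~\ref{thm:duality}, either adjacency to $I_0$ decides membership in $X$ within class $j$, or adjacency to $J_0$ decides it within class $i$.

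Append the set so obtained to $\bar a$, for every such pair, and let $c'(v)$ be the class of $v$ over the longer tuple. If two new classes each meet both sides of the cut, then the old classes containing them do not form a skew pair. It follows that for $u,v$ on opposite sides, $E(u,v)$ depends only on $(c'(u),c'(v))$, whichever of the two lies in $X$. Hence the symmetric flip given by the pairs $(c'(u),c'(v))$, over all edges $uv$ with exactly one end in $X$, has no edge across the cut. Its components form the required partition, with labeling $c'$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We close with one extension and one remaining question.

\paragraph*{Directed graphs.}
In a digraph with arc relation $E$, put $e(u,v)=(E(u,v),E(v,u))$. Let $\rk(X)$ be the larger of the $\mathbb F_2$-ranks of the two matrices recording the arcs that leave $X$ and the arcs that enter it. In~\cite{BPPSS}, a cut is instead measured by the number of distinct rows and columns in its matrix of atomic types. The two measures are bounded by functions of each other, and a fixed bound on either is first-order expressible. So they give the same logic.

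\begin{theorem}\label{thm:directed}
Every property of directed graphs definable in low rank \mso{} is decidable in polynomial time.
\end{theorem}

\begin{proof}
Section~\ref{sec:framework} holds verbatim when adjacency is read as the value of $e$. For a tuple $\bar a$ and a function $f$ from pairs of classes to $\{0,1\}^2$, let $H$ have an arc $u\to v$, for distinct $u,v$, exactly when $e(u,v)\ne f(c(u),c(v))$. Let $\Ll$ extend \fo{} by the reachability predicates of these digraphs. Every fixed $\Ll$-formula can be evaluated in polynomial time, so it suffices to verify the partition property for $\Ll$.

The proof of Lemma~\ref{lem:flip}, with bases of both matrices, gives at most $4r$ parameters and a function $f$ for which $X$ is closed in $H$. Call $i,j$ skew if $f(j,i)$ differs from $f(i,j)$ with its coordinates swapped. Then (S1) and (S2) hold. A class may now be skew with itself, but the proof of Lemma~\ref{lem:greedy} also covers $i=j$, since $b_i$ reaches itself. The proof of Lemma~\ref{lem:partition} is unchanged, except that its displayed equivalence becomes $e(u,v)=f(c(u),c(v))$.
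\end{proof}

\paragraph*{Space complexity.}
Our translation uses directed reachability both to define $P$ and $N$ and to separate the remaining blocks. It therefore does not settle the question from~\cite{BPPSS} of whether low rank \mso{} properties of undirected graphs are decidable in deterministic logarithmic space.

\end{document}
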